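\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Gc}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{The pathwise weak order of the Euler scheme\\ for hypoelliptic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bias of the Euler scheme on Lipschitz path-dependent payoffs when the noise is degenerate. For payoffs of the terminal value, H\"ormander's condition gives weak order one. On path space, the order was only known to lie between $1/2$ and $1$. We prove that, if brackets of length at most $r\ge2$ of the diffusion vector fields span the state space, then the Wasserstein distance in the supremum norm is $O(h^{\alpha_r-\eps})$ for every $\eps>0$, where $h$ is the step size and
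\[
\alpha_r=\frac12+\frac1{2^{r+1}-4}.
\]
For each $r$ we give a linear equation whose error is at least $c\,h^{\alpha_r}$. Thus order one fails, and the optimal orders are $3/4,\ 7/12,\ 15/28,\dots$ For $r=2$, the order is $3/4$ for every non-elliptic equation of constant rank. The proof nests frozen-coefficient expansions over time scales $\Delta,\Delta^2,\Delta^4,\dots$
\end{abstract}

\section{Introduction and literature review}

The \emph{Euler scheme} $X^h$ approximates a diffusion $X$ by freezing its coefficients on intervals of length $h$. Its strong error is of order $h^{1/2}$ (Kanagawa, 1988). Its bias on a smooth function of the terminal value is of order $h$ (Talay and Tubaro, 1990). Bally and Talay (1996) showed that the second rate survives for measurable payoffs under a H\"ormander condition. For terminal payoffs, then, hypoelliptic noise is as good as elliptic noise.

Much less is known about payoffs that depend on the whole path. Alfonsi, Jourdain and Kohatsu-Higa (2014) pointed out the lack of a general theory. They posed the problem of locating, between $h$ and $h^{1/2}$, the Wasserstein distance between the path laws, and they obtained the bound $h^{2/3-\eps}$ for scalar elliptic equations. Cl\'ement and Gloter (2017) improved this to $h\log(1/h)$ for a linear diffusion coefficient, using the dyadic construction of Koml\'os, Major and Tusn\'ady (1975). For elliptic systems, Alfonsi, Jourdain and Kohatsu-Higa (2015) obtained order one, up to a logarithm, for the time marginals.

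A related line of work changes the scheme. Cruzeiro, Malliavin and Thalmaier (2004), Davie (2014, 2015) and Flint and Lyons (2015) add second-order terms and then construct couplings that beat the strong order $1/2$. An exponent $3/4$ appears in Alnafisah (2019), for Davie's scheme with a diffusion matrix that loses invertibility. These results do not concern the Euler scheme itself. To our knowledge, it has remained open whether H\"ormander's condition gives the Euler scheme order one on path space, or indeed any order above $1/2$.

In this paper we answer both questions. Our contributions are the following.
\begin{itemize}
\item Under H\"ormander's condition of step $r\ge2$ on the diffusion vector fields, we prove the rate $h^{\alpha_r-\eps}$, in any dimension and for every Wasserstein exponent.
\item We prove that $\alpha_r$ cannot be increased, for any $r$. The gain over the strong order therefore decays exponentially in $r$.
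\item We prove the lower bound $c\,h^{3/4}$ for every equation of constant rank whose Milstein correction leaves the span of the noise. This fixes the order of each non-elliptic step-two equation of constant rank.
\item We show by example that H\"ormander's condition with drift brackets does not guarantee any gain over order $1/2$.
\end{itemize}

Our expansions have a parallel in the method of Lorig, Pagliarani and Pascucci (2015), which builds on Pagliarani, Pascucci and Riga (2013). There, coefficients are expanded around a frozen state, and the corrections are computed recursively by exchanging polynomial factors for derivatives of the frozen kernel. We integrate by parts against the joint Gaussian density of all the increments, and we run a recursion across time scales. Other ingredients also have precedents. Dyadic decompositions of the error are used by Davie (2014) and by Cl\'ement and Gloter (2017). Producing brackets by fast oscillation is classical in control theory (Liu, 1997), and Ben Arous, Cranston and Kendall (1995) steer L\'evy areas in order to couple hypoelliptic diffusions. Repeated squaring of scales is familiar from the lemma of Norris (1986).

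Section \ref{s:model} states the assumptions. Section \ref{s:pricing} relates pricing errors to transport distances and gives one tool for each direction of the estimate. Section \ref{s:formal} derives the exponent formally, and Section \ref{s:bounds} states the theorems. Examples follow in Section \ref{s:examples} and concluding remarks in Section \ref{s:conclusion}. The theorems are proved in the appendices.

\section{Degenerate diffusions and their brackets}\label{s:model}

Let $W$ be an $m$-dimensional Brownian motion and consider, in $\R^d$,
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma_i(X_t)\,dW^i_t,\qquad X_0=x_0 .
\end{equation}
Repeated noise indices are summed. The Euler scheme starts from $x_0$ and is given, for $s\in h\mathbb N$ and $t\in[s,s+h]$, by
\[
X^h_t=X^h_s+b(X^h_s)(t-s)+\sigma_i(X^h_s)(W^i_t-W^i_s).
\]
Define the \emph{Milstein fields} and the Lie bracket by
\[
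\Lambda_{ij}=(\nabla\sigma_j)\sigma_i,\qquad [U,V]=(\nabla V)U-(\nabla U)V .
\]
In particular $[\sigma_i,\sigma_j]=\Lambda_{ij}-\Lambda_{ji}$. We call a smooth function \emph{tame} if it and all of its derivatives grow at most polynomially. Throughout we assume:
\begin{itemize}
\item[(A)] $b$ and the $\sigma_i$ are tame, and $b$, $\sigma_i$, $\Lambda_{ij}$ are globally Lipschitz.
\end{itemize}
This covers affine coefficients, as well as coefficients that are bounded with all their derivatives.

For words $w$ in the letters $1,\dots,m$, set $V_{(i)}=\sigma_i$ and $V_{(i,w)}=[\sigma_i,V_w]$. Let $\Mc_r$ be the set of vector fields $\sum_{|w|\le r}c_wV_w$ with tame scalar coefficients $c_w$. Our bracket condition is:
\begin{itemize}
\item[(H$_r$)] $\Lambda_{ij}\in\Mc_r$ for all $i,j$.
\end{itemize}

\begin{remark}
Suppose that H\"ormander's condition of step $r$ holds in the form
\begin{equation}\label{horm}
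H(x):=\sum_{|w|\le r}V_w(x)V_w(x)^{\top}\ \ge\ c\,(1+|x|)^{-q}\,\mathrm{Id}
\end{equation}
for some $c>0$ and $q\ge0$. Then (H$_r$) holds, with $c_w=V_w^\top H^{-1}\Lambda_{ij}$. Condition (H$_r$) is weaker than \eqref{horm}. For instance, it allows time to be one of the state variables.
\end{remark}

\section{Path-dependent claims}\label{s:pricing}

Let $\|\cdot\|$ be the supremum norm on $C([0,1];\R^d)$, and let $\|\cdot\|_p$ be the $L^p$ norm of a random variable. The Wasserstein distance $\Wc_p(X,X^h)$ is the infimum of $(\E\|X-X^h\|^p)^{1/p}$ over all couplings of the two laws. By Kantorovich duality,
\begin{equation}\label{dual}
\Wc_1(X,X^h)=\sup_{\mathrm{Lip}(F)\le1}\big|\E F(X)-\E F(X^h)\big| .
\end{equation}
So $\Wc_1$ is the worst pricing bias over Lipschitz claims. Asian and lookback options are examples. So are bounded Lipschitz claims subject to default at a nonnegative Lipschitz intensity.

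Let $G$ be a finite-dimensional Gaussian vector with density $g$. For a tame vector field $\zeta$ put $D_\zeta F=\zeta\cdot\nabla F$ and $\delta(\zeta)=-\mathrm{div}(g\zeta)/g$. For tame $F$,
\begin{equation}\label{ibp}
\E[D_\zeta F]=\E[F\,\delta(\zeta)],\qquad \delta(F\zeta)=F\,\delta(\zeta)-D_\zeta F .
\end{equation}

\begin{proposition}\label{p:upper}
Let $\mathbf Y^\theta(G)\in\R^n$ and the vector field $\zeta^\theta(G)$ be tame in $(\theta,G)$, $\theta\in[0,1]$, and suppose $\delta(\zeta^\theta)=0$. Then, for $p>1$ and any norm $|\cdot|_*$ on $\R^n$,
\[
\Wc_p(\mathbf Y^0,\mathbf Y^1)\le\sup_\theta\big\|\,|\partial_\theta \mathbf Y^\theta-D_{\zeta^\theta}\mathbf Y^\theta|_*\big\|_p .
\]
\end{proposition}

\begin{proof}
By \eqref{ibp}, every test function $\varphi$ satisfies
\[
\frac{d}{d\theta}\E\varphi(\mathbf Y^\theta)=\E\big[\nabla\varphi(\mathbf Y^\theta)\cdot(\partial_\theta \mathbf Y^\theta-D_{\zeta^\theta}\mathbf Y^\theta)\big].
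\]
Hence the laws $\mu_\theta$ of $\mathbf Y^\theta$ solve the continuity equation with velocity $v_\theta(y)=\E[\partial_\theta \mathbf Y^\theta-D_{\zeta^\theta}\mathbf Y^\theta\mid \mathbf Y^\theta=y]$.

We use the superposition principle (Ambrosio, Gigli and Savar\'e, 2008, Theorem 8.2.1). It states that, for a narrowly continuous solution with $\iint|v_\theta|^pd\mu_\theta\,d\theta<\infty$, there is a random absolutely continuous curve $\gamma$ with $\gamma_\theta\sim\mu_\theta$ and $\dot\gamma_\theta=v_\theta(\gamma_\theta)$. Now apply the Minkowski and Jensen inequalities to $\gamma_1-\gamma_0=\int_0^1v_\theta(\gamma_\theta)\,d\theta$.
\end{proof}

\begin{proposition}\label{p:lower}
Let $\Psi$ be a functional of the path. Suppose that, under every coupling, $|\Psi(X)-\Psi(X^h)|\le K\|X-X^h\|$ for a random variable $K$ with $\E K\le K_0$. Then
\[
K_0\,\Wc_1(X,X^h)\ \ge\ \big(\E|\Psi(X)|^{1/2}-\E|\Psi(X^h)|^{1/2}\big)^2 .
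\]
\end{proposition}

\begin{proof}
The difference in parentheses is at most $\E|\Psi(X)-\Psi(X^h)|^{1/2}$ in absolute value. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Nested expansions (a formal description)}\label{s:formal}

This section explains the exponent. It is not used in the proofs.

One Euler step is the leading term of the Taylor-basis expansion of Lorig, Pagliarani and Pascucci (2015), centered at the current state. Split the Brownian increment of the step into halves $A$ and $B$. Keeping the linear Taylor term of $\sigma$ then adds the correction $\Lambda_{ij}A^iB^j$. Over a window of length $\Delta$, these corrections sum to about $\sqrt{h\Delta}$. To beat the strong rate, we must absorb this sum, window by window, by changing the Brownian path.

A change of the Brownian path moves $X$ directly along the $\sigma_i$. The other directions come from the same linear Taylor term. Suppose that we push along $V$, wait for a time $\tau$, and push back. The net displacement is, up to sign, $[\sigma_i,V]$ times the increment of $W^i$. If the push is correlated with that increment, we gain $\sqrt\tau$ on average.

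A window has room for $\Delta/\tau$ such pushes. Since we work in the supremum norm, no push should exceed the total displacement that it is meant to produce. This forces $\tau\le\Delta^2$. A bracket of length $r$ therefore uses the scales $\Delta,\Delta^2,\dots,\Delta^{2^{r-1}}$, and a unit displacement has Cameron--Martin norm about
\[
\big(\Delta\cdot\Delta^2\cdots\Delta^{2^{r-1}}\big)^{-1/2}=\Delta^{-\nu-1/2},\qquad \nu:=2^{r-1}-1 .
\]
A displacement $\sqrt{h\Delta}$ can be hidden in the noise only if its Cameron--Martin norm is at most one. This requires $\Delta\ge h^{1/(2\nu)}$. The smallest such window leaves the error $\sqrt{h\Delta}=h^{\alpha_r}$, where
\[
\alpha_r=\frac12+\frac1{4\nu}.
\]
Hiding the correction changes the law of the noise slightly. This produces a smaller correction of the same form, which is then absorbed on longer windows.

\section{Error bounds}\label{s:bounds}

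\begin{theorem}\label{t:upper}
Assume {\rm(A)} and {\rm(H$_r$)} with $r\ge2$. For all $p\ge1$ and $\eps>0$ there is a constant $C$ such that
\[
\Wc_p(X,X^h)\le C\,h^{\alpha_r-\eps},\qquad 0<h\le1 .
\]
\end{theorem}
\begin{proof}
See Appendix \ref{a:upper}.
\end{proof}

For the converse, let $e_1,\dots,e_r$ be the standard basis of $\R^r$ and put $e_0=0$. Let $S$ be the shift matrix, so that $Se_j=e_{j+1}$ for $1\le j<r$ and $Se_r=0$. Consider $X=(z,y)\in\R\times\R^r$ given by
\begin{equation}\label{goursat}
dz=dW^1,\qquad dy=\tfrac12S^2y\,dt+Sy\,dW^1+e_1\,dW^2,\qquad (z_0,y_0)=(0,e_{r-2}).
\end{equation}
Here $\sigma_1=(1,Sy)$, $\sigma_2=(0,e_1)$ and $[\sigma_1,(0,e_j)]=-(0,Se_j)$. Hence (A), \eqref{horm} and (H$_r$) all hold.

\begin{theorem}\label{t:lower}
The following bounds hold for some $c>0$ and all small $h$.
\begin{itemize}
\item[(i)] Assume {\rm(A)}. Suppose that $\mathrm{span}\{\sigma_1(x),\dots,\sigma_m(x)\}$ has constant dimension near $x_0$, and that some $\Lambda_{ij}(x_0)$ lies outside this span at $x_0$. Then $\Wc_1(X,X^h)\ge c\,h^{3/4}$.
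\item[(ii)] For every $r\ge2$, the solution of \eqref{goursat} satisfies $\Wc_1(X,X^h)\ge c\,h^{\alpha_r}$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{a:lower}.
\end{proof}

\begin{corollary}\label{c:two}
Assume {\rm(A)} and \eqref{horm} with $r=2$, and suppose that $\sigma$ has constant rank less than $d$ near $x_0$. Then $\Wc_p(X,X^h)=h^{3/4+o(1)}$ for every $p\ge1$.
\end{corollary}
\begin{proof}
Some bracket $\Lambda_{ij}-\Lambda_{ji}$ leaves the span of the noise at $x_0$, so both theorems apply.
\end{proof}

\begin{corollary}
For \eqref{goursat} and any $\eps>0$, there is a single Lipschitz payoff $F$ such that
\[
\limsup_{N\to\infty}N^{\alpha_r+\eps}\,\big|\E F(X)-\E F(X^{1/N})\big|=\infty .
\]
\end{corollary}
\begin{proof}
Combine \eqref{dual} and Theorem \ref{t:lower}(ii) with the uniform boundedness principle, on the Banach space of Lipschitz functionals that vanish at the zero path.
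\end{proof}

\begin{remark}
We have not removed the $\eps$ from Theorem \ref{t:upper}. For $r\ge3$, we prove that $\alpha_r$ is optimal over the class (H$_r$), not for each member of the class. Elliptic equations satisfy (H$_2$), but Theorem \ref{t:lower} does not apply to them and we make no claim about their exact order.
\end{remark}

\section{Examples}\label{s:examples}

\subsection{Discrete rebalancing with two assets}
Let two prices follow $(W^1,W^2)$, and let $dX^3=\phi_i(W)\,dW^i$ be the gains of a trading strategy $\phi$. The Euler scheme is the same strategy rebalanced at the grid times. Assume that the derivatives of $\phi$ of every positive order are bounded, and that $|\partial_1\phi_2-\partial_2\phi_1|$ is bounded away from zero. Then
\[
\Lambda_{ij}=\frac{\partial_i\phi_j}{\partial_1\phi_2-\partial_2\phi_1}\,[\sigma_1,\sigma_2].
\]
By Theorems \ref{t:upper} and \ref{t:lower}(i), the joint law of prices and gains converges with order exactly $3/4$. The choice $\phi(x)=\frac12(-x^2,x^1)$ gives Brownian motion with its L\'evy area.

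\subsection{Brackets with the drift}
Let $m=1$, $x_0=0$, $dX^1=dW$ and $dX^2=X^1dt+X^1dW$. The bracket of $\sigma$ with the Stratonovich drift is $(0,1)$, so the parabolic H\"ormander condition holds everywhere. The functional
\[
\Psi(x)=x^2_1-\int_0^1x^1_t\,dt-\tfrac12\big((x^1_1)^2-1\big)
\]
vanishes on $X$. For $h=1/N$ it equals $-\frac12\sum_{k<N}\big((W_{(k+1)h}-W_{kh})^2-h\big)$ on $X^h$, up to an error of order $h$ in $L^2$. Proposition \ref{p:lower} gives $\Wc_1(X,X^h)\ge c\,h^{1/2}$. Brackets with the drift therefore cannot be admitted in (H$_r$).

\section{Conclusion}\label{s:conclusion}

On path space, the Euler scheme is sensitive to the depth of the brackets, although its order for terminal payoffs is not. Under H\"ormander's condition of step $r\ge2$ on the diffusion fields, the optimal order for Lipschitz claims is $\frac12+(2^{r+1}-4)^{-1}$. It always exceeds the strong order and never reaches one. Two questions remain: whether the $\eps$ can be removed, and whether the lower bound for $r\ge3$ holds for every regular equation that needs brackets of length $r$.

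\appendix

\section{Proof of Theorem \ref{t:upper}}\label{a:upper}

We compare the steps $h$ and $h/2$. It suffices to treat small $h$ and $p\ge2$. Write $\alpha=\alpha_r\le3/4$.

\subsection{Conventions}

We work on $[0,T]$, where $T=2^\ell h\in[1,2)$. Unless stated otherwise, times are multiples of $h$. A \emph{length} is a number $2^jh\le T$ with $j\ge0$. A \emph{block} of length $\Delta$ is an interval $I=[k\Delta,(k+1)\Delta)\subset[0,T)$. Its left endpoint is $s(I)$ and its Brownian increment is $W_I$. Put
\[
A_t=W_{t+h/2}-W_t,\qquad B_t=W_{t+h}-W_{t+h/2}.
\]
The \emph{variables of $I$} are the $A_t,B_t$ with $t\in I$. We write $\E_s$ for conditional expectation given $\Fc_s=\sigma(A_t,B_t:t<s)$.

In this appendix, $\xi=O(a)$ means that
\[
\|\xi\|_p\le C_{p,\eps}\,h^{-\eps}a\qquad\text{for all }p<\infty\text{ and }\eps>0 .
\]
The constants are uniform in $h$, in the parameter $\theta$ below, and in all times, blocks and lengths. Such bounds can be multiplied and are preserved by conditional expectation. They are also preserved by sums of $C\log(1/h)$ terms and, taking $p$ large, by maxima of $h^{-2}$ terms.

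Let $\xi_1,\dots,\xi_n$ be adapted to a filtration, with $\xi_k=O(a)$ and with conditional means $O(a')$. Burkholder's inequality gives
\begin{equation}\label{burk}
\max_{k\le n}|\xi_1+\dots+\xi_k|=O(\sqrt n\,a+n\,a').
\end{equation}
We say that $\xi$ is \emph{small on} $I=[s,s+\Delta)$ if it is $\Fc_{s+\Delta}$-measurable, $\xi=O(\sqrt\Delta)$ and $\E_s\xi=O(\Delta)$.

\subsection{An interpolating chain}

Fix a smooth odd function $\chi$ that equals the identity on $[-1,1]$ and is constant outside $[-2,2]$. Put $\bar A_t=h^{1/3}\chi(h^{-1/3}A_t)$ coordinatewise, and define $\bar B_t$ likewise. The errors $\bar A_t-A_t$, $\bar B_t-B_t$ and their derivatives are $O(h^n)$ for every $n$. For $\theta\in[0,1]$ define $Y=Y^\theta$ by $Y_0=x_0$ and
\begin{equation}\label{chain}
Y_{t+h}=Y_t+hb(Y_t)+\sigma_i(Y_t)(\bar A^i_t+\bar B^i_t)+\theta\Lambda_{ij}(Y_t)\bar A^i_t\bar B^j_t .
\end{equation}
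By Burkholder's and Gronwall's inequalities, $Y_t=O(1)$.

Taylor's formula shows that $X^h$ satisfies \eqref{chain} with $\theta=0$, and $X^{h/2}$ satisfies it with $\theta=1$, up to one-step errors $O(h^{3/2})$ with conditional mean $O(h^2)$. The coefficients of \eqref{chain} are Lipschitz, so \eqref{burk} and Gronwall's inequality give $X^h_t-Y^0_t=O(h)$ and $X^{h/2}_t-Y^1_t=O(h)$ on the grid. Consequently, uniformly over grid times $s$ and real $t\in[s,s+h]$,
\begin{equation}\label{within}
X^h_t=Y^0_s+\sigma_i(Y^0_s)(W^i_t-W^i_s)+O(h),\qquad
X^{h/2}_t=Y^1_s+\sigma_i(Y^1_s)(W^i_t-W^i_s)+O(h).
\end{equation}

Let $M_t$ be the Jacobian matrix of the step $Y_t\mapsto Y_{t+h}$. For small $h$, the truncation ensures $|M_t-\mathrm{Id}|\le1/2$. Moreover
\begin{equation}\label{jac}
\big|M_t^{\pm1}-\mathrm{Id}\mp\nabla\sigma_i(Y_t)(\bar A^i_t+\bar B^i_t)\big|\le C(h+|A_t|^2+|B_t|^2).
\end{equation}
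Set $J_0=\mathrm{Id}$ and $J_{t+h}=M_tJ_t$. The same two inequalities give $J_t^{\pm1}=O(1)$.

A \emph{field} $u=(u_t)$ is a tame vector field on the Gaussian space of all $(A_t,B_t)$ that moves only the $B$ variables. Thus
\[
D_u=\sum_tu^j_t\,\partial_{B^j_t},\qquad \delta(u)=\sum_t\big(2h^{-1}B^j_tu^j_t-\partial_{B^j_t}u^j_t\big).
\]
Differentiating \eqref{chain} gives $D_uY_t=J_tR_t(u)$ and $\partial_\theta Y_t=J_t\Theta_t$, where
\[
R_t(u)=\sum_{t'<t}\Gamma^j_{t'}u^j_{t'},\qquad
\Gamma^j_t=J_{t+h}^{-1}\,\partial_{B^j_t}Y_{t+h},\qquad
\Theta_t=\sum_{t'<t}J_{t'+h}^{-1}\Lambda_{ij}(Y_{t'})\bar A^i_{t'}\bar B^j_{t'} .
\]
Our goal is a field $\zeta$ with $\delta(\zeta)=0$ for which $\Theta_t-R_t(\zeta)$ and $\zeta_t$ are both of order about $h^\alpha$.

\subsection{Expansions around the start of a block}

For a tame vector field $V$, put $Z^V_t=J_t^{-1}V(Y_t)$.

\begin{lemma}\label{l:exp}
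Let $I=[s,s+\Delta)$ be a block.
\begin{itemize}
\item[(a)] For $s\le t\le s+\Delta$, we have $Z^V_t=Z^V_s+Z^{[\sigma_i,V]}_s(W^i_t-W^i_s)+O(\Delta)$. In particular, any average of the $Z^V_t-Z^V_s$ over such $t$ is small on $I$.
\item[(b)] For $t\in I$, we have $\Gamma^j_t=Z^{\sigma_j}_s+Z^{\Lambda_{kl}}_sL^{jkl}_{I,t}+O(\Delta)$. Each $L^{jkl}_{I,t}=O(\sqrt\Delta)$ is a linear form in the variables of $I$. Its coefficients are deterministic and invariant under translation of $(I,t)$.
\item[(c)] $\Theta_t=\sum_{t'<t}Z^{\Lambda_{ij}}_{t'}A^i_{t'}B^j_{t'}+O(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
Taylor's formula and \eqref{jac} give
\[
Z^V_{t+h}-Z^V_t=Z^{[\sigma_i,V]}_t(A^i_t+B^i_t)+O(h).
\]
By \eqref{burk}, $Z^V_t-Z^V_s=O(\sqrt\Delta)$. Apply this bound to $[\sigma_i,V]$ and use \eqref{burk} again to obtain (a).

In the same way,
\[
\Gamma^j_t=Z^{\sigma_j}_t-Z^{\Lambda_{jl}}_t(A^l_t+B^l_t)+\theta Z^{\Lambda_{lj}}_tA^l_t+O(h).
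\]
Now (b) follows from (a) and $[\sigma_l,\sigma_j]=\Lambda_{lj}-\Lambda_{jl}$.

In (c), the error in one step is a cubic form in $(A_{t'},B_{t'})$ with $\Fc_{t'}$-measurable coefficients $O(1)$, plus $O(h^2)$. The cubic form has conditional mean zero, so \eqref{burk} applies.
\end{proof}

We shall also regroup sums. Suppose that $\xi_I=O(a\sqrt\tau)$ is a centered function of the variables of $I$, for each block $I$ of length $\tau$. Then, for any length $\Delta\ge\tau$,
\begin{equation}\label{regroup}
\sum_{\substack{|I|=\tau\\ I\subset[0,t)}}Z^V_{s(I)}\xi_I
=\sum_{\substack{|I'|=\Delta\\ I'\subset[0,t)}}Z^V_{s(I')}\sum_{I\subset I'}\xi_I+O(a\sqrt\Delta).
\end{equation}
Indeed, replacing $s(I)$ by $s(I')$ produces at most $2/\tau$ martingale differences of size $O(a\sqrt{\tau\Delta})$. The last, incomplete block of length $\Delta$ contributes $O(a\sqrt\Delta)$.

\subsection{Controls}

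A \emph{control} of length $\Delta$, direction $V$ and cost $\rho$ is a family of fields $u_I$, one for each block $I$ of length $\Delta$. The field $u_I$ vanishes outside $I$, its components are polynomials in the variables of $I$, and:
\begin{itemize}
\item[(C1)] $R_t(u_I)=O(1)$ and $u_{I,t}=O(1)$ for all $t$;
\item[(C2)] $R_T(u_I)-Z^V_{s(I)}$ is small on $I$;
\item[(C3)] $\delta(u_I)=O(\rho\Delta^{-1/2})$ and $\E[\delta(u_I)W_I]=O(1)$.
\end{itemize}
Each $\delta(u_I)$ is a centered function of the variables of $I$. By \eqref{ibp}, $\E[\delta(u_I)W_I]=\E\sum_tu_{I,t}$. Given a tame vector field $U$, define the martingale
\[
N_t(U,u)=h\Delta\sum_{I\subset[0,t)}Z^U_{s(I)}\,\delta(u_I).
\]
By \eqref{burk}, $N_t(U,u)=O(h\rho)$.

\begin{lemma}[Brackets]\label{l:bracket}
Let $|w|=k$, and let $\Delta$ be a length with $(\Delta/16)^{2^{k-1}}\ge h$. Then there is a control $v^w$ of length $\Delta$, direction $V_w$ and cost $\Delta^{1-2^{k-1}}$.
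\end{lemma}

\begin{proof}
For $w=(i)$, let $v^w_{I,t}$ be $h/\Delta$ times the $i$th basis vector, for $t\in I$. Lemma \ref{l:exp}(b) gives (C1) and (C2). Since $\delta(v^w_I)=2\Delta^{-1}\sum_{t\in I}B^i_t$, (C3) holds with cost $1$.

Now let $w=(i,w')$. Let $\tau$ be the largest length with $\tau\le\Delta^2/8$. Then $\tau>\Delta^2/16$, so by induction there is a control $v'$ of length $\tau$ and direction $V'=V_{w'}$. Divide $I$ into $n=\Delta/(4\tau)$ groups of four consecutive blocks $I_1,\dots,I_4$ of length $\tau$. Write $s_1,\dots,s_4$ for the left endpoints within a group. Set
\[
G=\tau^{-1/2}W^i_{I_2},\qquad g=G\,(v'_{I_3}-v'_{I_1}),\qquad v^w_I=\frac1{n\sqrt\tau}\sum_{\text{groups}}g .
\]
Note that $n\sqrt\tau\in[2^{-1/2},1)$. By (C2) for $v'$,
\[
R_T(g)=G\,\big(Z^{V'}_{s_3}-Z^{V'}_{s_1}+\epsilon_3-\epsilon_1\big),
\]
where $\epsilon_j$ is small on $I_j$. We compute the conditional mean of each term.
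\begin{itemize}
\item $G$ is centered and independent of $\Fc_{s_2}$, so $\E_{s_1}[G\epsilon_1]=0$.
\item $G$ is $\Fc_{s_3}$-measurable, so $\E_{s_1}[G\epsilon_3]=O(\tau)$.
\item Lemma \ref{l:exp}(a) gives $\E_{s_1}[G(Z^{V'}_{s_3}-Z^{V'}_{s_1})]=\sqrt\tau\,Z^{V_w}_{s_1}+O(\tau)$.
\end{itemize}
Hence $R_T(g)=\sqrt\tau\,Z^{V_w}_{s_1}+\xi$, with $\xi=O(\sqrt\tau)$ and $\E_{s_1}\xi=O(\tau)$. Since $n\tau=\Delta/4$, the sum of the $\xi$ is small on $I$ by \eqref{burk}. Together with Lemma \ref{l:exp}(a), this proves (C2).

The same estimates bound the contribution of the completed groups to $R_t(v^w_I)$ by $O(1)$. At most one group is incomplete at time $t$, and it contributes $O(1)$ by (C1) for $v'$. Clearly $v^w_{I,t}=O(1)$ as well. This proves (C1).

Neither $v'_{I_1}$ nor $v'_{I_3}$ differentiates $G$, so $\delta(g)=G(\delta(v'_{I_3})-\delta(v'_{I_1}))$. These variables are independent and centered. Therefore
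\[
\delta(v^w_I)=O\big(\sqrt n\,\tau^{1-2^{k-2}}\tau^{-1/2}\big)=O\big(\Delta^{1-2^{k-1}}\Delta^{-1/2}\big).
\]
Finally, $\E g_t=0$ for all $t$. This proves (C3).
\end{proof}

Put $\Delta_*=16\,h^{1/(2\nu)}$. Since $2^{r-1}\le2\nu$, Lemma \ref{l:bracket} applies to all words with $|w|\le r$ and all lengths $\Delta\ge\Delta_*$. It provides controls of cost $\Delta^{-\nu}$.

\begin{lemma}[The Euler correction]\label{l:haar}
For all $i,j$ and each length $\tau\ge2h$, there is a control $u^{ij\tau}$ with length $\Delta\asymp\sqrt\tau$ and cost $\tau^{-1/2}$, whose direction is a linear combination of the $\Lambda_{kl}$ with bounded constant coefficients, such that
\[
\Theta_t=\sum_{i,j,\tau}N_t(\Lambda_{ij},u^{ij\tau})+O(h^{3/4}).
\]
\end{lemma}

\begin{proof}
Fix $i,j$ and write $Z=Z^{\Lambda_{ij}}$. For a block $I$ with $n$ steps and halves $I^-,I^+$, put
\[
Q_I=\frac1n\sum_{t\in I}A^i_t\sum_{t\in I}B^j_t,\qquad
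A^*_I=\frac1{\sqrt n}\Big(\sum_{t\in I^-}A^i_t-\sum_{t\in I^+}A^i_t\Big),
\]
and define $B^*_I$ from $B^j$ in the same way. Then $Q_I=O(h)$, $A^*_I,B^*_I=O(\sqrt h)$, and
\[
Q_{I^-}+Q_{I^+}=Q_I+A^*_IB^*_I .
\]
Let $P^\tau_t$ be the sum of $Z_{s(I)}Q_I$ over the blocks $I\subset[0,t)$ of length $\tau$. The terms $(Z_{s(I^+)}-Z_{s(I)})Q_{I^+}$ are martingale differences of size $O(h\sqrt\tau)$, and an incomplete block contributes $O(h)$. Thus
\[
P^{\tau/2}_t-P^\tau_t=\sum_{|I|=\tau,\ I\subset[0,t)}Z_{s(I)}A^*_IB^*_I+O(h).
\]
Also $P^T_t=O(h)$, and $P^h_t$ is the $(i,j)$ term of Lemma \ref{l:exp}(c). It remains to treat the last sum for each fixed $\tau$.

Let $\Delta$ be the smallest length that is at least $\max(\tau,\sqrt\tau)$. Let $\psi_I$ be the constant field with $j$th component $n^{-1/2}$ on $I^-$ and $-n^{-1/2}$ on $I^+$, and with all other components zero. For each block $I'$ of length $\Delta$, define
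\[
u_{I'}=\frac1{2\Delta}\sum_{I\subset I',\,|I|=\tau}A^*_I\psi_I,\qquad\text{so that}\qquad
h\Delta\,\delta(u_{I'})=\sum_{I\subset I'}A^*_IB^*_I .
\]
By \eqref{regroup} with $a=h\tau^{-1/2}$, the sum in question equals $N_t(\Lambda_{ij},u)+O(h\tau^{-1/4})$. Here $h\tau^{-1/4}\le h^{3/4}$.

We check that $u$ is a control. Property (C3) holds with cost $\tau^{-1/2}$, and $\sum_tu_{I',t}=0$. Next, insert Lemma \ref{l:exp}(b) into $R_T(A^*_I\psi_I)$. The terms $Z^{\sigma_j}_{s(I)}$ cancel, and $\sqrt n\,A^*_I=O(\sqrt\tau)$. Hence
\[
R_T(A^*_I\psi_I)=\tau\,Z^{\Lambda_{kl}}_{s(I)}\,q^{kl}_I+O(\tau^{3/2}).
\]
Here $q^{kl}_I=O(1)$ is a quadratic form in the variables of $I$. It is the product of two linear forms with bounded variances, so its mean is bounded, and this mean does not depend on $I$. With $E=\frac12\E[q^{kl}_I]\Lambda_{kl}$ we get
\[
R_T(u_{I'})=\frac\tau\Delta\sum_{I\subset I'}Z^E_{s(I)}
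+\frac\tau{2\Delta}\sum_{I\subset I'}Z^{\Lambda_{kl}}_{s(I)}\big(q^{kl}_I-\E q^{kl}_I\big)+O(\sqrt\tau).
\]
The second sum is a martingale of size $O(\sqrt{\tau/\Delta})=O(\sqrt\Delta)$, and $\sqrt\tau\le\Delta$. So (C2) holds with direction $E$.

For (C1), the completed blocks $I$ contribute $O(1)$ by the same formula. An incomplete block contributes $O(\sqrt\tau/\Delta)=O(1)$, and $u_{I',t}=O(\sqrt h/\Delta)=O(1)$.
\end{proof}

\subsection{Passing to a longer window}

\begin{lemma}\label{l:swap}
Let $u$ be a control of length $\Delta_0$, direction $E$ and cost $\rho$. Let $U=\sum_{|w|\le r}c_wV_w\in\Mc_r$, and let $\Delta\ge\max(\Delta_0,\Delta_*)$ be a length. Let $v^w$ be the controls of length $\Delta$ from Lemma \ref{l:bracket}, and put
\[
\eta=h\sqrt\Delta\,(\rho+\Delta^{-\nu}).
\]
Then there is a field $\zeta$ with $\delta(\zeta)=0$ and $\zeta_t=O(\eta)$ such that
\[
N_t(U,u)-R_t(\zeta)=\sum_{|w|\le r}N_t(c_wE,v^w)+O(\eta).
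\]
\end{lemma}

\begin{proof}
For blocks $I'$ of length $\Delta$, form the averages $(\Delta_0/\Delta)\sum_{I\subset I'}u_I$. By \eqref{burk} and Lemma \ref{l:exp}(a), they form a control of length $\Delta$ with the same direction and cost. By \eqref{regroup} with $a=h\rho$, passing to this control changes $N_t(U,u)$ by $O(\eta)$. So we may assume $\Delta_0=\Delta$.

Number the blocks $I_1,I_2,\dots$, with left endpoints $s_1,s_2,\dots$ Write $u_k=u_{I_k}$ and $v^w_k=v^w_{I_k}$, and define
\[
\zeta=h\Delta\sum_{|w|\le r}\ \sum_{k\ge2}c_w(Y_{s_{k-1}})\Big(\delta(u_k)\,v^w_{k-1}-\delta(v^w_{k-1})\,u_k\Big).
\]
The objects $c_w(Y_{s_{k-1}})$, $v^w_{k-1}$ and $u_k$ involve disjoint sets of variables. By \eqref{ibp}, both products in a summand have divergence $c_w(Y_{s_{k-1}})\,\delta(u_k)\,\delta(v^w_{k-1})$. Hence $\delta(\zeta)=0$.

By (C3), $h\Delta\,\delta(u_k)$ and $h\Delta\,\delta(v^w_k)$ are $O(\eta)$. At any time $t$, at most two indices $k$ are in progress. By (C1), they contribute $O(\eta)$ to $\zeta_t$ and to $R_t(\zeta)$. It remains to sum over the completed indices, of which there are at most $2/\Delta$.

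By (C2) and Lemma \ref{l:exp}(a), the first product contributes
\[
h\Delta\,\delta(u_k)\big(Z^U_{s_k}+\xi_k\big),
\]
where $\xi_k=O(\sqrt\Delta)$ is $\Fc_{s_k}$-measurable. The terms containing $\xi_k$ are martingale differences of size $O(\eta\sqrt\Delta)$, so they sum to $O(\eta)$. The other terms sum to $N_t(U,u)$, apart from the first block, which is $O(\eta)$.

For each $w$, the second product contributes
\[
-h\Delta\,c_w(Y_{s_{k-1}})\,\delta(v^w_{k-1})\Big(Z^E_{s_{k-1}}+\big(Z^E_{s_k}-Z^E_{s_{k-1}}\big)+\epsilon_k\Big),
\]
where $\epsilon_k$ is small on $I_k$. This has three parts.
\begin{itemize}
\item The first part sums to $-N_t(c_wE,v^w)$, apart from one block, which is $O(\eta)$.
\item The second part is $O(\eta\sqrt\Delta)$. By Lemma \ref{l:exp}(a) and the second half of (C3), its mean given $\Fc_{s_{k-1}}$ is $O(h\Delta+\eta\Delta)$. This is $O(\eta\Delta)$, because $\eta\ge h\Delta^{1/2-\nu}\ge c\,h$.
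\item The third part is $O(\eta\sqrt\Delta)$, and its mean given $\Fc_{s_k}$ is $O(\eta\Delta)$.
\end{itemize}
By \eqref{burk}, the second and third parts sum to $O(\eta)$.
\end{proof}

\subsection{End of the proof}

Fix $\kappa>0$ and consider one term $N(\Lambda_{ij},u^{ij\tau})$ of Lemma \ref{l:haar}. Its control has length $\Delta_0\asymp\sqrt\tau$. By (H$_r$), both $\Lambda_{ij}$ and the direction of the control lie in $\Mc_r$. Apply Lemma \ref{l:swap} with the smallest length $\Delta_1\ge\max(\Delta_0,\Delta_*)$. Since $\tau\ge h$, the error is
\[
\eta\le C\big(h\tau^{-1/4}+h\tau^{-1/2}\Delta_*^{1/2}+h\Delta_*^{1/2-\nu}\big)\le Ch^\alpha .
\]

The new terms have the form $N(U,v^w)$ with $U=c_wE\in\Mc_r$. Their controls have direction $V_w\in\Mc_r$ and cost $\Delta_1^{-\nu}$. So Lemma \ref{l:swap} applies to them again. We iterate, taking for $\Delta_{k+1}$ the smallest length that is at least $\min(T,h^{-\kappa}\Delta_k)$. The error at each later stage is
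\[
\eta\le Ch\,\Delta_{k+1}^{1/2}\Delta_k^{-\nu}\le Ch^{1-\kappa/2}\Delta_*^{1/2-\nu}\le Ch^{\alpha-\kappa/2}.
\]
After at most $2+1/\kappa$ stages the length is $T$. The cost is then bounded, so the remaining terms are $O(h)$.

The number of stages does not depend on $h$. Every vector field that occurs is therefore a combination, with bounded coefficients, of finitely many fixed elements of $\Mc_r$. Hence all constants are uniform. Adding the fields from all stages and all $(i,j,\tau)$, we obtain a field $\zeta=\zeta^\theta$, smooth in $\theta$, with
\[
\delta(\zeta)=0,\qquad \max_t|\zeta_t|+\max_t|\Theta_t-R_t(\zeta)|=O(h^{\alpha-\kappa/2}).
\]

Apply Proposition \ref{p:upper} to $\mathbf Y^\theta=(Y^\theta_t,A_t,B_t)_t$, with the maximum norm and exponent $2p$. The entries of $\partial_\theta\mathbf Y-D_\zeta\mathbf Y$ are $J_t(\Theta_t-R_t(\zeta))$, $0$ and $-\zeta_t$. We obtain a coupling of $(Y^0,A,B)$ and $(Y^1,A',B')$ whose maximal discrepancy has $L^{2p}$ norm at most $Ch^{\alpha-\kappa}$.

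Complete $(A,B)$ and $(A',B')$ to Brownian motions $W$ and $W'$, using the same independent Brownian bridges on the half steps. Within the step that starts at $s$, the increments of $W$ and $W'$ from time $s$ differ by at most $|A_s-A'_s|+|B_s-B'_s|$. By \eqref{within} and H\"older's inequality,
\[
\Wc_p(X^h,X^{h/2})\le Ch^{\alpha-2\kappa}.
\]
Take $\kappa$ small, sum this bound over $h,h/2,h/4,\dots$, and use the strong convergence of the Euler scheme. This proves Theorem \ref{t:upper}. \qed

\section{Proof of Theorem \ref{t:lower}}\label{a:lower}

In this appendix, $\xi=O(a)$ means $\|\xi\|_p\le C_pa$ for all $p$, with no loss of $h^{-\eps}$. The bound \eqref{burk} still holds. By hypercontractivity, a variable $\xi$ in the second Wiener chaos satisfies $\E|\xi|^{1/2}\ge c\|\xi\|_2^{1/2}$.

In both parts, $\Psi$ is a smooth function of finitely many grid values of the path. To verify the hypothesis of Proposition \ref{p:lower}, we fix a coupling and let $x$ be any fixed convex combination of $X$ and $X^h$. It suffices to show that the $\ell^1$ norm of $\nabla\Psi(x)$ is $O(1)$, uniformly in these choices. We use only that $\|x\|=O(1)$ and that $x$ has oscillation $O(\sqrt\tau)$ on any interval of length $\tau$.

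\subsection{Part (i)}

Since the rank is constant near $x_0$, there is a smooth, compactly supported row vector field $\ell$ such that $\ell\sigma_i\equiv0$ for all $i$ and the numbers $\gamma_{ij}=\ell(x_0)\Lambda_{ij}(x_0)$ are not all zero. Let $n=\lceil h^{-1/2}\rceil$ and
\[
\Psi(x)=\sum_{k<n}\ell(x_{kh})\big(x_{(k+1)h}-x_{kh}-hb(x_{kh})\big).
\]
Then $\Psi(X^h)=0$. Collecting the terms that contain each $x_{kh}$, we see that the $\ell^1$ norm of the gradient is at most
\[
C\Big(1+\sum_{k<n}|x_{(k+1)h}-x_{kh}|\Big)=O(1+n\sqrt h)=O(1).
\]

Let $I^{ij}_k=\int_{kh}^{(k+1)h}(W^i_t-W^i_{kh})\,dW^j_t$. By the It\^o--Taylor formula, the $k$th term of $\Psi(X)$ is $(\ell\Lambda_{ij})(X_{kh})I^{ij}_k+O(h^{3/2})$. Since $X_{kh}-x_0=O(h^{1/4})$, \eqref{burk} gives
\[
\Psi(X)=\sum_{k<n}\gamma_{ij}I^{ij}_k+O(h).
\]
The $I^{ij}_k$ are orthogonal with variance $h^2/2$. So the main term lies in the second chaos and has $L^2$ norm of order $h^{3/4}$. Proposition \ref{p:lower} gives the claim.

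\subsection{Part (ii)}

For $r=2$, the field $\Lambda_{21}=(0,e_2)$ lies outside the span of $\sigma_1,\sigma_2$, and part (i) applies. Let $r\ge3$.

\emph{The functional.} Let $\Delta\le1$ be of the form $2^kh$, with $\Delta^{2^{r-1}}\ge h$. No constant below depends on $\Delta$. For $1\le j\le r$, let $\tau_j$ be the largest number of the form $2^kh$ that does not exceed $\Delta^{2^{r-j}}$. Let $\Gc_j$ be the partition of $[0,\Delta]$ into intervals $J=[J_-,J_+]$ of length $\tau_j$. These partitions are nested. Put $\lambda_r=1$ and $\lambda_j=\sqrt{\tau_j}\,\lambda_{j+1}$. Then
\begin{equation}\label{scales}
\tau_j\asymp\tau_{j+1}^2,\qquad \lambda_j\asymp\tau_j/\Delta,\qquad \lambda_1\asymp\Delta^\nu .
\end{equation}

Given a path $x=(z,y)$, we attach a polynomial $Q_J$ to each interval. Set $Q_{[0,\Delta]}=1$ at level $r$. For $J\in\Gc_j$ with parent $I\in\Gc_{j+1}$, set
\[
Q_J(\xi)=\int_{z_{J_-}}^\xi Q_I(\xi')\,d\xi' .
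\]
These are the classical Goncharov polynomials, with nodes read from the path. Define
\begin{equation}\label{psi}
\Psi(x)=\sum_{j=1}^r(-1)^{j-1}\sum_{J\in\Gc_j}\Big[Q_J(z_t)\,y^j_t\Big]_{t=J_-}^{t=J_+}.
\end{equation}

\emph{The gradient.} Perturb $x$ by a path $(\dot z,\dot y)$ of supremum norm at most one. Write $\dot Q_J$ for the resulting derivative of the polynomial $Q_J$. At level $r$ it is zero. For $J\in\Gc_j$ with $j<r$, let $\xi$ vary over the range of $z$ on $J$, which is contained in the range of $z$ on the parent $I$. Then
\begin{equation}\label{qb}
\sup_\xi|Q_J(\xi)|=O(\lambda_j),\qquad \sup_\xi|\dot Q_J(\xi)|=O(\lambda_{j+1}),
\end{equation}
where the second bound is uniform over the perturbation. Both bounds follow by downward induction on $j$. For the second, use
\[
\dot Q_J(\xi)=-Q_I(z_{J_-})\,\dot z_{J_-}+\int_{z_{J_-}}^\xi\dot Q_I
\]
and $\tau_j\le\tau_{j+1}$.

The level-$r$ term of \eqref{psi} has derivative at most $2$. For $j<r$, the children $J$ of an interval $I\in\Gc_{j+1}$ contribute $\pm\sum_{J\subset I}y^j_{J_+}\int_{z_{J_-}}^{z_{J_+}}Q_I$. The derivative of this sum is
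\[
\sum_{J\subset I}\dot y^j_{J_+}\int_{z_{J_-}}^{z_{J_+}}Q_I
\;+\;\sum_{J\subset I}y^j_{J_+}\Big[Q_I(z_t)\dot z_t\Big]_{J_-}^{J_+}
\;+\;\sum_{J\subset I}y^j_{J_+}\int_{z_{J_-}}^{z_{J_+}}\dot Q_I .
\]
By \eqref{scales},
\[
\sum_{J\subset I}|x_{J_+}-x_{J_-}|=O(\tau_{j+1}/\sqrt{\tau_j})=O(1).
\]
By \eqref{qb}, the first sum is therefore $O(\lambda_{j+1})$. Summation by parts shows that the second sum is $O(\lambda_{j+1})$ as well. The third sum vanishes if $j+1=r$. Otherwise, summation by parts bounds it by $O(\sqrt{\tau_{j+1}}\,\lambda_{j+2})=O(\lambda_{j+1})$.

There are $\Delta/\tau_{j+1}\asymp1/\lambda_{j+1}$ intervals $I$. Hence the $\ell^1$ norm of $\nabla\Psi(x)$ is $O(1)$.

\emph{The value on the diffusion.} For a polynomial $P$ of degree at most $r-1$, let $\pi_P(z)$ be the row vector with entries $(-1)^{j-1}P^{(j-1)}(z)$. Put $f_P(z,y)=\pi_P(z)y$. Then $\pi_P'=-\pi_PS$. For $J\in\Gc_1$, the derivative $Q_J^{(j-1)}$ is the polynomial attached to the ancestor of $J$ in $\Gc_j$. Telescoping gives
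\[
\Psi(x)=\sum_{J\in\Gc_1}\big(f_{Q_J}(x_{J_+})-f_{Q_J}(x_{J_-})\big).
\]
Each $Q_J$ is determined by the path up to time $J_-$. It\^o's formula and \eqref{goursat} give $df_P(X_t)=P(z_t)\,dW^2_t$. By \eqref{qb},
\begin{equation}\label{onX}
\Psi(X)=O(\lambda_1\sqrt\Delta)=O(\Delta^{\nu+1/2}).
\end{equation}

\emph{The value on the Euler scheme.} Now let $(z,y)=X^h$. Consider a step $[t,t+h]\subset J\in\Gc_1$. Write $P=Q_J$, and let $a_t$ and $a'_t$ be the increments of $W^1$ and $W^2$ over the step. Since $\pi_P(z+a)=\pi_P(z)e^{-aS}$,
\[
f_P(X^h_{t+h})-f_P(X^h_t)=P(z_{t+h})\,a'_t+\pi_P(z_t)\Big(e^{-a_tS}\big(\mathrm{Id}+a_tS+\tfrac h2S^2\big)-\mathrm{Id}\Big)y_t .
\]
The first terms are martingale differences, and they sum to $O(\Delta^{\nu+1/2})$. The matrix in parentheses equals $-\frac12(a_t^2-h)S^2$ plus a remainder $O(h^{3/2})$ with mean $O(h^2)$.

By \eqref{qb}, $\pi_P(z_t)=(-1)^{r-1}e_r^\top+O(\Delta)$. Also $y_t=e_{r-2}+O(\sqrt\Delta)$. Hence
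\[
\pi_P(z_t)S^2y_t=(-1)^{r-1}+O(\sqrt\Delta),
\]
and \eqref{burk} yields
\begin{equation}\label{onXh}
\Psi(X^h)=\frac{(-1)^r}2\sum_{t<\Delta}(a_t^2-h)+O\big(\Delta^{\nu+1/2}+\Delta\sqrt h\big).
\end{equation}
The main term lies in the second chaos and has $L^2$ norm $\sqrt{h\Delta/2}$.

\emph{Choice of the window.} By \eqref{onX} and \eqref{onXh},
\[
\E|\Psi(X^h)|^{1/2}-\E|\Psi(X)|^{1/2}\ \ge\ (h\Delta)^{1/4}\Big(c-C\big(\Delta^\nu h^{-1/2}\big)^{1/2}-C\Delta^{1/4}\Big).
\]
Choose $\Delta$ within a factor two of $c_0h^{1/(2\nu)}$, with $c_0>0$ small and fixed. Since $2^{r-1}<2\nu$ for $r\ge3$, the requirement $\Delta^{2^{r-1}}\ge h$ holds for small $h$. The last factor is then at least $c/2$. Proposition \ref{p:lower} gives
\[
\Wc_1(X,X^h)\ge c'\sqrt{h\Delta}\ge c''h^{\alpha_r}.
\]
This proves Theorem \ref{t:lower}. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
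\item Alfonsi, A., B. Jourdain, and A. Kohatsu-Higa (2014). Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme. \emph{Ann. Appl. Probab.} 24, 1049--1080.
\item Alfonsi, A., B. Jourdain, and A. Kohatsu-Higa (2015). Optimal transport bounds between the time-marginals of a multidimensional diffusion and its Euler scheme. \emph{Electron. J. Probab.} 20. arXiv:1405.7007.
\item Alnafisah, Y. (2019). The exact coupling with trivial coupling (combined method) in two-dimensional SDE with non-invertibility matrix. \emph{Dynam. Systems Appl.} 28.
\item Ambrosio, L., N. Gigli, and G. Savar\'e (2008). \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures} (2nd ed.). Birkh\"auser.
\item Bally, V. and D. Talay (1996). The law of the Euler scheme for stochastic differential equations I. \emph{Probab. Theory Related Fields} 104, 43--60.
\item Ben Arous, G., M. Cranston, and W. S. Kendall (1995). Coupling constructions for hypoelliptic diffusions: two examples. \emph{Proc. Sympos. Pure Math.} 57, 193--212.
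\item Cl\'ement, E. and A. Gloter (2017). An application of the KMT construction to the pathwise weak error in the Euler approximation of one-dimensional diffusion process with linear diffusion coefficient. \emph{Ann. Appl. Probab.} 27, 2419--2454.
\item Cruzeiro, A. B., P. Malliavin, and A. Thalmaier (2004). Geometrization of Monte-Carlo numerical analysis of an elliptic operator: strong approximation. \emph{C. R. Math.} 338, 481--486.
\item Davie, A. M. (2014). KMT theory applied to approximations of SDE. In \emph{Stochastic Analysis and Applications 2014}. Springer.
\item Davie, A. M. (2015). Pathwise approximation of stochastic differential equations using coupling. Preprint, University of Edinburgh.
\item Flint, G. and T. Lyons (2015). Pathwise approximation of SDEs by coupling piecewise abelian rough paths. arXiv:1505.01298.
\item Kanagawa, S. (1988). On the rate of convergence for Maruyama's approximate solutions of stochastic differential equations. \emph{Yokohama Math. J.} 36.
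\item Koml\'os, J., P. Major, and G. Tusn\'ady (1975). An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32, 111--131.
\item Liu, W. (1997). An approximation algorithm for nonholonomic systems. \emph{SIAM J. Control Optim.} 35, 1328--1365.
\item Lorig, M., S. Pagliarani, and A. Pascucci (2015). A family of density expansions for L\'evy-type processes. \emph{Ann. Appl. Probab.} 25, 235--267. arXiv:1312.7328.
\item Norris, J. (1986). Simplified Malliavin calculus. In \emph{S\'eminaire de Probabilit\'es XX}, 101--130. Springer.
\item Pagliarani, S., A. Pascucci, and C. Riga (2013). Adjoint expansions in local L\'evy models. \emph{SIAM J. Financial Math.} 4, 265--296.
\item Talay, D. and L. Tubaro (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. \emph{Stochastic Anal. Appl.} 8, 483--509.
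\end{list}

\end{document}
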